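\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{steps}{\begin{enumerate}[wide,labelindent=0pt,itemsep=0.4em,label=\emph{\arabic*.}]}{\end{enumerate}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BND}{\mathcal{L}}
\newcommand{\DOM}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SOL}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sunstar}{\odot\star}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Center manifolds for abstract delay differential equations\\ with and without exponential trichotomy}
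\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which linear parts the center manifold theorem holds for abstract delay differential equations (DDEs) and for the integral equations of dual perturbation theory. The Banach space is arbitrary, the center subspace is finite-dimensional, and no compactness or norm continuity is assumed. If the resolvent of the generator is bounded at infinity along the imaginary axis, then every $C^{k+1,\alpha}$ nonlinearity has a $C^k$ center manifold, whether or not there is an exponential trichotomy. If it is unbounded, then some $C^\infty$ nonlinearity has no locally invariant $C^1$ graph. The loss of derivatives can be avoided if and only if there is an exponential trichotomy. For DDEs with values in a Hilbert space the two conditions coincide. Examples show that $\alpha=0$ is not allowed, and that without a trichotomy small entire solutions that are irregular in time may lie outside the manifold.
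\end{abstract}

\noindent\textbf{Keywords:} delay equation, sun-star calculus, center manifold, exponential trichotomy, resolvent estimate, loss of derivatives.

\noindent\textbf{MSC:} Primary 34K30; Secondary 34K19, 37L10, 47D06.

\section{Introduction}
Let $B$ generate a $\mathcal C_0$-semigroup $S$ on a real Banach space $Y$, let $h\ge0$ and put $X=C([-h,0],Y)$. We study the abstract DDE
\begin{equation}\label{dde}
\dot x(t)=Bx(t)+Lx_t+F(x_t),\qquad x_t(\theta)=x(t+\theta),
\end{equation}
near its zero solution. Here $L\in\BND(X,Y)$, and $F:X\to Y$ is smooth with $F(0)=0$ and $DF(0)=0$. Janssens \cite{J1,J2} used dual perturbation theory \cite{DGVW} to write \eqref{dde} as
\begin{equation}\label{aie}
u(t)=T(t-s)u(s)+j^{-1}\int_s^tT^{\sunstar}(t-\tau)G(u(\tau))\,d\tau,\qquad s\le t.
\end{equation}
In this equation $T$ is the solution semigroup of the linear DDE, $j:X\to X^{\sunstar}$ is the canonical embedding, and $G=\ell\circ F$ for a certain embedding $\ell:Y\to X^{\sunstar}$. Equation \eqref{aie} makes sense for any $\mathcal C_0$-semigroup $T$ on any Banach space $X$, provided that $G$ takes values in the subspace $X^{\odot\times}$ of Van Neerven \cite{vN}.

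The center manifold theorem \cite[Theorem 39]{J2} gives a $C^k$ manifold for every $G$ of class $C^k$. It assumes an exponential trichotomy with a finite-dimensional center subspace (H-II), and that the center and unstable subspaces of $X^{\odot\times}$ lie in $jX$ (H-III). For \eqref{dde} these assumptions are verified in \cite[Theorem 41]{J2} when $S$ is immediately norm continuous and the spectrum has a gap. A trichotomy, or solvability of the linear inhomogeneous equation in weighted supremum norms, is also the basis of \cite{VI,FHW,MR} and of the later sun-star results \cite{LSBK,LDFK}.

For a general $S$ a trichotomy cannot be read off from the characteristic operator. Outside Hilbert spaces, not even a uniform resolvent bound implies it \cite{GVW}. We show that such a bound nevertheless gives smooth center manifolds, and that no weaker condition does.

\subsection{Structure and outline}
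Let $T$ be a $\mathcal C_0$-semigroup with generator $A$ on a real Banach space $X$. The following assumption, which defines the center subspace, is in force throughout.
\begin{itemize}
\item[(S)] $\sigma(A)\cap i\RR$ is a nonempty finite set of isolated eigenvalues of finite algebraic multiplicity.
\end{itemize}
Let $P$ be the corresponding Riesz projector. Put $Q=I-P$, $X_0=PX$, $X_1=QX$ and $\Lambda=A|_{X_0}$, and let $T_1$ and $A_1$ be the parts of $T$ and $A$ in $X_1$. We compare two conditions.
\begin{itemize}
\item[(R)] $\limsup_{|\omega|\to\infty}\|R(i\omega,A)\|<\infty$.
\item[(T)] $T_1$ is hyperbolic: $X_1=X_-\oplus X_+$ with closed invariant summands, $T$ decays exponentially on $X_-$, and on $X_+$ it extends to a group that decays exponentially in backward time.
\end{itemize}
Condition (T) is (H-II) with center subspace $X_0$, and it implies (R). It holds if and only if $\sigma(T_1(\tau))$ misses the unit circle for some $\tau>0$ \cite[Proposition V.1.15]{EN}.

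\begin{definition}
A \textbf{nonlinearity} is a $C^1$ map $G:X\to X^{\odot\times}$ with $G(0)=0$ and $DG(0)=0$. An \textbf{invariant $C^k$ graph} for $G$ is a set $W=\{\xi+\Psi(\xi):\xi\in U\}$ with the following properties. The set $U$ is an open neighborhood of $0$ in $X_0$, $\Psi\in C^k(U,X_1)$, $\Psi(0)=0$ and $D\Psi(0)=0$. Moreover, there is an open neighborhood $O$ of $0$ in $X$ such that a solution of \eqref{aie} that starts in $W$ stays in $W$ as long as it stays in $O$.
\end{definition}

In \S\ref{sec:linear} we solve the linear inhomogeneous equation under (R) alone, in spaces of functions with decaying local Fourier transforms. These are vector-valued modulation spaces, cf.\ \cite{Gr}. That (R) gives a dichotomy for \emph{smooth} solutions of the linear equation is known from Weis and Wrobel \cite{WW} and Latushkin and Shvidkoy \cite{LS}.

In \S\ref{sec:cm} we prove that under (R) every $C^{k+1,\alpha}$ nonlinearity has an invariant $C^k$ graph, and that this graph contains all entire solutions that are small in $C^{1,\alpha}_b$ (Theorem \ref{thm:R}). The closest earlier work known to us is that of Pogan and Zumbrun \cite{PZ} and Faye and Scheel \cite{FS}. They also replace the supremum norm by an algebra norm adapted to the Fourier transform, namely that of $H^1$. This relies on Plancherel's theorem and so on a Hilbert space structure. We also note that (H-III) is redundant (Theorem \ref{thm:T}).

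In \S\ref{sec:dde} we return to \eqref{dde} and prove the converses, in the spirit of Ma\~n\'e's theorem on persistent manifolds \cite{Ma}. The main result is Theorem \ref{thm:main}:
\begin{itemize}
\item (R) holds if and only if every $C^\infty$ nonlinearity has an invariant $C^1$ graph;
\item (T) holds if and only if every $C^k$ nonlinearity has an invariant $C^k$ graph;
\item if $Y$ is a Hilbert space, then (R) and (T) are equivalent.
\end{itemize}
The last statement is a version of the Gearhart--Pr\"uss theorem \cite{Ge,Pr}; see \cite{Ba} for DDEs on Hilbert state spaces. In \S\ref{sec:examples} we show that the two regularity restrictions in Theorem \ref{thm:R} cannot be removed.

\subsection{Conventions and notation}
\begin{enumerate}[label=\roman*.]
\item Always $k\ge1$ is an integer and $0<\alpha<1$. A nonlinearity is of class $C^{k+1,\alpha}$ if it is $C^{k+1}$ and its derivative of order $k+1$ is $\alpha$-H\"older near $0$. The spaces $C^{i,\alpha}_b$ are the usual H\"older spaces on $\RR$.
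\item Spectra and Fourier transforms $\hat f(\omega)=\int e^{-i\omega t}f(t)\,dt$ refer to complexifications, normed by $\|v\|=\max_{|z|=1}\|\RE(zv)\|$.
\item An \emph{entire} solution is a solution on $\RR$. A function $w$ on $\RR$ \emph{decays exponentially} if $\|w(t)\|\le Ce^{-\gamma|t|}$ for some $\gamma>0$. The constant $C$ may change from line to line.
\item We write $Z=X^{\odot\times}=\{z\in X^{\sunstar}:R(\lambda,A^{\sunstar})z\in jX\}$. By \cite[\S2.3]{J2} this space is closed, contains $jX$ and does not depend on $\lambda$, and the weak$^\star$ convolution integral of a continuous $Z$-valued function lies in $jX$. For every nonlinearity, \eqref{aie} has unique maximal forward solutions \cite[\S4]{J2}.
\end{enumerate}

\section{The linear inhomogeneous equation}\label{sec:linear}
Given a continuous $Z$-valued function $f$ on an interval, a \textbf{solution with forcing $f$} is a continuous $X$-valued function $u$ such that
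\begin{equation}\label{inhom}
u(t)=T(t-s)u(s)+j^{-1}\int_s^tT^{\sunstar}(t-\tau)f(\tau)\,d\tau\qquad\text{for all }s\le t.
\end{equation}

\subsection{A formulation with bounded coefficients}
Fix $\lambda_0>0$ larger than the growth bound of $T$ and put
\[
E=R(\lambda_0,A),\qquad H(\lambda)=j^{-1}R(\lambda,A^{\sunstar})|_Z\in\BND(Z,X),\qquad J=H(\lambda_0).
\]

\begin{lemma}\label{lem:bounded}
A continuous function $u$ is a solution with forcing $f$ if and only if $Eu$ is of class $C^1$ and $(Eu)'=AEu+Jf$.
\end{lemma}
\begin{proof}
The operator $R(\lambda_0,A^{\sunstar})$ is injective, satisfies $R(\lambda_0,A^{\sunstar})j=jE$, and commutes with $T^{\sunstar}$ and with weak$^\star$ integrals. So \eqref{inhom} is equivalent to
\[
Eu(t)=T(t-s)Eu(s)+\int_s^tT(t-\tau)Jf(\tau)\,d\tau.
\]
Since $AEu$ and $Jf$ are continuous, $Eu$ is a mild solution of $v'=Av+Jf$ exactly when it is a classical one.
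\end{proof}

The operator $AE$ is bounded. We may therefore pass to locally uniform limits of solutions, differentiate them with respect to parameters, and take Fourier transforms. Applying $P$ and $Q$ shows that $u$ is a solution if and only if $c=Pu$ and $y=Qu$ satisfy
\begin{align}
\dot c&=\Lambda c+\Pi f,\qquad \Pi=(\lambda_0-\Lambda)PJ,\label{center}\\
(Ey)'&=AEy+QJf.\label{hyp}
\end{align}
Solutions of \eqref{hyp} are understood to take values in $X_1$. For $\lambda,\lambda'\in\rho(A)$ the resolvent identity gives
\begin{equation}\label{resid}
H(\lambda)=H(\lambda')+(\lambda'-\lambda)R(\lambda,A)H(\lambda'),\qquad(\lambda E-AE)H(\lambda)=J,
\end{equation}
and $\lambda E-AE$ is injective. The first identity extends $H_1=QH$ holomorphically to $\rho(A_1)\supseteq i\RR$.

\emph{In the rest of this section we assume} (R). By the Neumann series there is $\mu>0$ such that $R(\lambda,A_1)$ is holomorphic and bounded on a neighborhood of the strip $|\RE\lambda|\le\mu$. The same holds for $H_1$: take $\lambda'=\lambda_0+i\IM\lambda$ in \eqref{resid} and use the Hille--Yosida bound for $H(\lambda')$.

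\begin{lemma}\label{lem:unique}
A bounded entire solution $y$ of \eqref{hyp} with $f=0$ vanishes.
\end{lemma}
\begin{proof}
Consider $\int_0^\infty e^{-\lambda t}y(t)\,dt$ for $\RE\lambda>0$ and $-\int_{-\infty}^0e^{-\lambda t}y(t)\,dt$ for $\RE\lambda<0$. By \eqref{hyp}, both equal $R(\lambda,A_1)y(0)$ inside the strip. Together they define a bounded entire function that tends to zero as $\lambda\to+\infty$. Hence $y(0)=0$, and by translation $y=0$.
\end{proof}

\subsection{Function spaces}
Let $1<\sigma<2$. If a Banach space valued function $f$ is the inverse Fourier transform of a continuous function $\hat f$, put $|f|_\sigma=\sup_\omega(1+|\omega|)^\sigma\|\hat f(\omega)\|$. Fix a real $\psi\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\psi(\cdot-n)=1$ and write $\psi_a=\psi(\cdot-a)$. For $\eta\ge0$ let $M_{\sigma,\eta}$ be the space of continuous functions with finite norm
\[
\|f\|_{\sigma,\eta}=\sup_{a\in\RR}e^{-\eta|a|}[f]_{\sigma,a},\qquad\text{where }[f]_{\sigma,a}=|\psi_af|_\sigma.
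\]

\begin{lemma}\label{lem:spaces}
The following statements hold, with constants independent of $a$.
\begin{enumerate}[label=\roman*.]
\item For any bounded bilinear product we have $|fg|_\sigma\le C|f|_\sigma|g|_\sigma$ and
\[
[fg]_{\sigma,a}\le C[f]_{\sigma,a}\sum_{|n|\le1}[g]_{\sigma,a+n},\qquad\|fg\|_{\sigma,\eta+\eta'}\le C\|f\|_{\sigma,\eta}\|g\|_{\sigma,\eta'}.
\]
\item $\|\psi_af\|_{C_b^{0,\sigma-1}}\le C[f]_{\sigma,a}$ and $[f]_{\sigma,a}\le C\|f\|_{C^{1,\sigma-1}[a-1,a+1]}$. In particular,
\[
C_b^{1,\sigma-1}\subseteq M_{\sigma,0}\subseteq C_b^{0,\sigma-1}.
\]
\item If $1<q<p<2$, then $[f]_{q,a}\le C[f]_{p,a}^{q/p}\,\bigl(\sup_{[a-1,a+1]}\|f\|\bigr)^{1-q/p}$.
\item $M_{\sigma,\eta}$ is complete, and its norm is lower semicontinuous under locally uniform convergence.
\end{enumerate}
\end{lemma}
\begin{proof}
i. Since $\sigma>1$, the convolution of $(1+|\omega|)^{-\sigma}$ with itself is at most $C(1+|\omega|)^{-\sigma}$. Also $\psi_{a-1}+\psi_a+\psi_{a+1}=1$ on $\supp\psi_a$.

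ii. The first estimate follows from Fourier inversion and
\[
\int\min\{1,|\omega|d\}(1+|\omega|)^{-\sigma}\,d\omega\le Cd^{\sigma-1},\qquad d>0.
\]
For the second, put $g=(\psi_af)'$ and use $2\|\hat g(\omega)\|\le\int\|g(t)-g(t+\pi/\omega)\|\,dt$ for $|\omega|\ge1$.

iii. Combine the definition with $\|\widehat{\psi_af}(\omega)\|\le C\sup_{[a-1,a+1]}\|f\|$.

iv. By ii, Cauchy sequences converge locally uniformly. Locally uniform convergence of $f$ implies pointwise convergence of $\widehat{\psi_af}$.
\end{proof}

\subsection{Bounded solutions}
\begin{proposition}\label{prop:green}
There is a linear operator $\K$ that maps $M_{\sigma,\eta}(Z)$ boundedly into $M_{\sigma,\eta}(X_1)$ for all $1<\sigma<2$ and $0\le\eta<\mu$, and that has the following properties.
\begin{enumerate}[label=\roman*.]
\item $\K f$ solves \eqref{hyp}. It decays exponentially if $f$ has compact support.
\item If $f$ and $f'$ are in $M_{\sigma,0}$, then $(\K f)'=\K f'$.
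\item For $0<\eta<\mu$ the operator
\[
(\SOL f)(t)=\int_0^te^{\Lambda(t-\tau)}\Pi f(\tau)\,d\tau+(\K f)(t)
\]
maps $M_{\sigma,\eta}(Z)$ boundedly into $M_{\sigma,\eta}(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{steps}
\item For $n\in\mathbb Z$, $g=\psi_nf$ and $|\gamma|\le\mu$ put
\begin{equation}\label{green}
y_n(t)=\frac1{2\pi}\int_\RR e^{\lambda t}H_1(\lambda)\tilde g(\lambda)\,d\omega,\qquad\lambda=\gamma+i\omega,\quad\tilde g(\lambda)=\int e^{-\lambda\tau}g(\tau)\,d\tau.
\end{equation}
On $\supp g$ the function $e^{-\gamma(\cdot-n)}$ agrees with a test function. So Lemma \ref{lem:spaces}.i gives $|e^{-\gamma(\cdot-n)}g|_\sigma\le C[f]_{\sigma,n}$, uniformly in $n$ and $\gamma$. By Cauchy's theorem $y_n$ does not depend on $\gamma$, and the bound on $H_1$ gives $|e^{-\gamma(\cdot-n)}y_n|_\sigma\le C[f]_{\sigma,n}$. Multiply by $e^{\gamma(\cdot-a)}\psi_a$ and choose $\gamma=\pm\mu$ to obtain
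\[
[y_n]_{\sigma,a}\le Ce^{-\mu|a-n|}[f]_{\sigma,n}.
\]
The function $y_n$ is real. By \eqref{resid} and Fourier inversion it solves \eqref{hyp} with forcing $g$. Hence $\K f=\sum_ny_n$ is bounded as stated and satisfies i.

\item Both $\int_0^a(\K f')(\cdot+\tau)\,d\tau$ and $(\K f)(\cdot+a)-\K f$ are bounded solutions of \eqref{hyp} with forcing $f(\cdot+a)-f$. They agree by Lemma \ref{lem:unique}, which proves ii.

\item Since $e^{\Lambda t}$ grows at most polynomially, the integral in iii is bounded by $Ce^{\eta|t|}\|f\|_{\sigma,\eta}$. By \eqref{center} and Lemma \ref{lem:spaces}.ii, its norm in $C^{1,\sigma-1}[t-1,t+1]$ satisfies the same bound. Now apply Lemma \ref{lem:spaces}.ii again.\qedhere
\end{steps}
\end{proof}

\section{Center manifolds}\label{sec:cm}
In \S\S\ref{sec:mod}--\ref{sec:fixed} we assume (R) and that $G$ is of class $C^{k+1,\alpha}$. We put $p=1+\alpha$ and $q=1+\alpha/2$.

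The operator $\K$ loses no regularity in $M_{p,0}$, but composition with $G$ is not controlled in this space. We therefore bound both $u$ and $u'$ there. Then $u$ and $DG(u)$ lie in $C_b^{1,\alpha}\subseteq M_{p,0}$, and $G(u)'=DG(u)u'$ is a product of two elements of $M_{p,0}$.

\subsection{Modification of the nonlinearity}\label{sec:mod}
Let
\[
\mathcal B=\{w\in C^1(\RR,Z):\|w\|_{p,0}\le1,\ \|w'\|_{p,0}\le1\},\qquad u_{\xi,w}=e^{\Lambda\cdot}\xi+\SOL w\quad(\xi\in X_0).
\]
By Proposition \ref{prop:green} and Lemma \ref{lem:spaces}.ii there is $r\ge1$ such that all $u_{\xi,w}$ with $w\in\mathcal B$ belong to
\[
\V=\{u\in C^1(\RR,X):\|Qu\|_{C_b^{1,\alpha}}\le r,\ \|Pu'-\Lambda Pu\|_{C_b^{0,\alpha}}\le r\}.
\]
This set is convex and translation invariant. Its elements grow at most polynomially in the local $C^{1,\alpha}$ norm, so $\V\subseteq M_{q,\eta}$ for all $\eta>0$. Choose $\chi\in C_c^\infty(X_0)$ equal to $1$ on the closed unit ball and define
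\[
N(u)=\chi(Pu)\,\delta^{-1}G(\delta u),\qquad\delta>0.
\]

\begin{lemma}\label{lem:N}
For small $\delta$ and all $u,v\in\V$ the following hold, with $C$ independent of $\delta$, $u$ and $v$.
\begin{enumerate}[label=\roman*.]
\item $\|D^iN(u(\cdot))\|_{C_b^{1,\alpha}}\le C\delta$ for $0\le i\le k$.
\item $\|N(u)-N(v)\|_{q,\eta}\le C\delta\|u-v\|_{q,\eta}$ for $0<\eta<\mu$.
\item $N(u_{\xi,w})\in\mathcal B$ for all $\xi\in X_0$ and $w\in\mathcal B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $G(0)=0$ and $DG(0)=0$, the $C^{k+1,\alpha}$ norm of $N$ on the convex set $\{\|Qu\|\le r\}$ is at most $C\delta$. For $a\in\RR$ there are two cases. Either $Pu$ avoids $\supp\chi$ on $[a-2,a+2]$, and all $D^iN(u)$ vanish there. Or it does not, and then the definition of $\V$ bounds $u$ in $C^{1,\alpha}[a-2,a+2]$ by a constant. The chain rule now gives i.

For ii, write $N(u)-N(v)=\bigl(\int_0^1DN(v+\vartheta(u-v))\,d\vartheta\bigr)(u-v)$ and use i and Lemma \ref{lem:spaces}.

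For iii, let $u=u_{\xi,w}$. By i, $\|N(u)\|_{p,0}\le C\delta$. In the second case above, $u'=\Lambda Pu+\Pi w+\K w'$ satisfies $[u']_{p,a+n}\le C$ for $|n|\le1$. So in both cases $[DN(u)u']_{p,a}\le C\delta$ by Lemma \ref{lem:spaces}.i. Take $\delta$ with $C\delta\le1$.
\end{proof}

\subsection{The fixed point and its smoothness}\label{sec:fixed}
Put $\eta_m=\frac\mu2(k+1)^{m-k}$ for $0\le m\le k$. Fix $\delta$ so small that Lemma \ref{lem:N} holds and that, on each $M_{q,\eta_m}$, the norm of $\SOL$ times the constant $C\delta$ in Lemma \ref{lem:N}.ii is at most $\frac12$. We require the same for the norm of multiplication by $DN(u)$, $u\in\V$. The \emph{modified equation} is \eqref{aie} with $N$ in place of $G$.

\begin{proposition}\label{prop:fixed}
For every $\xi\in X_0$ the modified equation has exactly one entire solution $u^\star(\xi)\in\V$ with $Pu^\star(\xi)(0)=\xi$. The map $u^\star:X_0\to M_{q,\eta_0}$ is Lipschitz.
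\end{proposition}
\begin{proof}
The set $\mathcal B$ is closed in $M_{q,\eta_0}$. Indeed, a convergent sequence in $\mathcal B$ converges locally uniformly. Its derivatives are bounded in $C_b^{0,\alpha}$, so by interpolation they converge locally uniformly too, and Lemma \ref{lem:spaces}.iv applies. By Lemma \ref{lem:N} the map $w\mapsto N(u_{\xi,w})$ is a contraction of $\mathcal B$ in this norm. Its fixed point gives $u\in\V$ with
\begin{equation}\label{fp}
u=e^{\Lambda\cdot}\xi+\SOL N(u),
\end{equation}
and $u$ solves the modified equation.

Conversely, let $u\in\V$ be a solution with $Pu(0)=\xi$. Then $N(u)\in M_{p,0}$, so $Qu=\K N(u)$ by Lemma \ref{lem:unique}, and \eqref{fp} holds. Subtracting two instances of \eqref{fp} and using Lemma \ref{lem:N}.ii gives uniqueness and the Lipschitz estimate.
\end{proof}

\begin{proposition}\label{prop:smooth}
The map $\mathcal C(\xi)=u^\star(\xi)(0)$ is of class $C^k$, $\mathcal C(0)=0$, and $D\mathcal C(0)$ is the inclusion of $X_0$ in $X$.
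\end{proposition}
\begin{proof}
Fix $\xi$ and let $\|\zeta\|\le1$. Put $u=u^\star(\xi)$, $v=u^\star(\xi+\zeta)-u$, $a_i=D^iN(u)/i!$ and $\beta=1-q/p$. All constants below are independent of $\xi$ and $\zeta$.
\begin{steps}
\item By Taylor's formula $N(u+v)-N(u)=\sum_{i=1}^ka_iv^i+\varrho v^k$, where
\[
\varrho=\int_0^1\frac{(1-\vartheta)^{k-1}}{(k-1)!}\bigl[D^kN(u+\vartheta v)-D^kN(u)\bigr]\,d\vartheta.
\]
Lemma \ref{lem:N}.i gives $\|\varrho\|_{p,0}\le C$. Moreover $\|\varrho(t)\|\le C\|v(t)\|\le C\|\zeta\|e^{\eta_0|t|}$. By Lemma \ref{lem:spaces}.iii we get $\|\varrho\|_{q,\eta_0}\le C\|\zeta\|^\beta$, and so $\|\varrho v^k\|_{q,\eta_1}\le C\|\zeta\|^{k+\beta}$. The Neumann series defines $(I-\SOL a_1)^{-1}$ consistently on all the spaces $M_{q,\eta_m}$, with norm at most $2$. From \eqref{fp},
\begin{equation}\label{taylor}
v=(I-\SOL a_1)^{-1}\Bigl(e^{\Lambda\cdot}\zeta+\SOL\Bigl[\sum_{i=2}^ka_iv^i+\varrho v^k\Bigr]\Bigr).
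\end{equation}

\item We claim that for $0\le m\le k$ there is a polynomial $v_m:X_0\to M_{q,\eta_m}$ of degree at most $m$, with $v_m(0)=0$ and coefficients bounded by $C$, such that
\[
\|v-v_m(\zeta)\|_{q,\eta_m}\le C\|\zeta\|^{m+\beta}.
\]
For $m=0$ take $v_0=0$. Given $v_{m-1}$, Lemma \ref{lem:spaces}.i and $k\eta_{m-1}\le\eta_m$ yield
\[
\|a_iv^i-a_iv_{m-1}(\zeta)^i\|_{q,\eta_m}\le C\|\zeta\|^{m-1+\beta}\|\zeta\|^{i-1}\le C\|\zeta\|^{m+\beta},\qquad2\le i\le k.
\]
So we obtain $v_m$ from the right-hand side of \eqref{taylor} by omitting $\varrho v^k$, replacing $v$ by $v_{m-1}(\zeta)$ and discarding the terms of degree greater than $m$.

\item Evaluation at $t=0$ gives polynomials $\mathcal P_\xi$ of degree at most $k$ with
\[
\|\mathcal C(\xi+\zeta)-\mathcal P_\xi(\zeta)\|\le C\|\zeta\|^{k+\beta}.
\]
If $d=\|\xi'-\xi\|\le\frac12$, then $\mathcal P_{\xi'}(\cdot-\xi')-\mathcal P_\xi(\cdot-\xi)$ is $O(d^{k+\beta})$ on the ball of radius $d$ about $\xi'$. Its degree is at most $k$, so
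\[
D^i\mathcal P_{\xi'}(0)=D^i\mathcal P_\xi(\xi'-\xi)+O(d^{k+\beta-i}),\qquad0\le i\le k.
\]
Thus $\xi\mapsto D^i\mathcal P_\xi(0)$ is continuous for $i=k$, and for $i<k$ it has derivative $D^{i+1}\mathcal P_\xi(0)$. As $\mathcal P_\xi(0)=\mathcal C(\xi)$, the map $\mathcal C$ is $C^k$. For $\xi=0$ we have $u=0$ and $a_1=0$, so the linear part of $v_k$ is $e^{\Lambda\cdot}\zeta$.\qedhere
\end{steps}
\end{proof}

\begin{theorem}\label{thm:R}
Assume \textup{(R)}. Every nonlinearity of class $C^{k+1,\alpha}$ has an invariant $C^k$ graph $W$. Moreover, there is $\varepsilon>0$ such that every entire solution of \eqref{aie} with $\|u\|_{C_b^{1,\alpha}}\le\varepsilon$ takes its values in $W$.
\end{theorem}
\begin{proof}
Put $\Psi(\xi)=\delta Q\mathcal C(\xi/\delta)$, $U=\{\xi\in X_0:\|\xi\|<\delta\}$ and $O=P^{-1}U$. A function $u$ with values in $O$ solves \eqref{aie} if and only if $u/\delta$ solves the modified equation. Since $\V$ is translation invariant, Proposition \ref{prop:fixed} shows that each $u^\star(\xi)$ takes its values in $\mathcal C(X_0)$. Local invariance now follows from uniqueness of forward solutions. Finally, if $\varepsilon$ is small and $u$ is as in the statement, then $u$ stays in $O$ and $u/\delta\in\V$. Hence $u/\delta=u^\star(\xi)$ for some $\xi$.
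\end{proof}

\subsection{The case of a trichotomy}
The next result is a small modification of \cite[Theorem 39]{J2}. Its proof verifies the linear solvability hypothesis on which \cite{VI} is based, so it is close to known results.

\begin{theorem}\label{thm:T}
Assume \textup{(T)}. Every nonlinearity of class $C^k$ has an invariant $C^k$ graph that contains all entire solutions with sufficiently small supremum norm.
\end{theorem}
\begin{proof}
Under the additional hypothesis (H-III) this is \cite[Theorem 39]{J2}. That hypothesis enters the proof only through \cite[Proposition 30]{J2}, which states the following. Let $\eta>0$ be smaller than the decay rates in (T), and let $f$ be continuous with $\sup_te^{-\eta|t|}\|f(t)\|<\infty$. Then \eqref{inhom} has exactly one entire solution with the same kind of bound and with $Pu(0)=0$, and this solution depends boundedly on $f$.

Uniqueness follows from (T) alone \cite[Lemma 29]{J2}. For existence, solve \eqref{center} with $c(0)=0$. Let $P_\pm$ be the projectors onto $X_\pm$ and put
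\[
\Phi(t)=j^{-1}\int_{t-1}^tT^{\sunstar}(t-\tau)f(\tau)\,d\tau,\qquad y(t)=\sum_{n\ge0}T(n)P_-\Phi(t-n)-\sum_{n\ge1}T(-n)P_+\Phi(t+n).
\]
The series converge locally uniformly and satisfy the required bound. By Lemma \ref{lem:bounded}, $(E\Phi)'=AE\Phi+Jf-T(1)Jf(\cdot-1)$. The forcing terms telescope, so $y$ solves \eqref{hyp}.
\end{proof}

\section{The special case of abstract DDEs}\label{sec:dde}
Now let $T$ be the solution semigroup of \eqref{dde} with $F=0$, and consider only nonlinearities of the form $G=\ell\circ F$. We attribute their invariant graphs to $F$. By \cite[Proposition 8]{J1} and \cite[Theorem 22]{J2}, the solutions with forcing $\ell f$ are the histories $u(t)=x_t$ of the mild solutions of $\dot x=Bx+Lx_t+f(t)$. For $h=0$ we read $X=Y$, $A=B+L$ and $\ell=j$.

Put $e_\lambda(\theta)=e^{\lambda\theta}$ and let $\Delta(\lambda)y=\lambda y-By-L(e_\lambda y)$, $y\in\DOM(B)$, be the characteristic operator. By \cite[Proposition VI.6.7]{EN}, $\lambda\in\rho(A)$ if and only if $\Delta(\lambda)$ is bijective, and then
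\[
R(\lambda,A)\phi=e_\lambda\Delta(\lambda)^{-1}(\phi(0)+L\phi_\lambda)+\phi_\lambda,\qquad\phi_\lambda(\theta)=\int_\theta^0e^{\lambda(\theta-s)}\phi(s)\,ds.
\]
The eigenvectors of $A$ are the functions $e_\lambda y$ with $\Delta(\lambda)y=0$ and $y\ne0$. Lemma \ref{lem:bounded}, applied to exponential solutions, gives $H(\lambda)\ell y=e_\lambda\Delta(\lambda)^{-1}y$. These formulas and \eqref{resid} show that (R) is equivalent to
\begin{equation}\label{Delta}
\limsup_{|\omega|\to\infty}\|\Delta(i\omega)^{-1}\|<\infty.
\end{equation}
Let $Y_1=\ker\Pi\ell$, so that forcing in $Y_1$ does not enter \eqref{center}. This closed subspace has finite codimension. As $\DOM(B)$ is dense, $Y_1$ has a complement $Y_2\subseteq\DOM(B)$.

\subsection{Preparatory results}
The first result turns invariant graphs into decaying solutions of linear equations. The idea is to use heteroclinic orbits in $X_0$ as clocks, so that a forcing function becomes part of an autonomous nonlinearity.

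\begin{proposition}\label{prop:clock}
Let $k\le m\le\infty$ and suppose that every $F$ of class $C^m$ has an invariant $C^k$ graph. Let $K_i\in\BND(X,Y_1)$ and $f_i\in C_c^m(\RR,Y_1)$ be sequences with $\|K_i\|\to0$. Then for some $i$ there is an exponentially decaying entire solution $w:\RR\to X_1$ with forcing $\ell(K_iw+f_i^{(k)})$.
\end{proposition}
\begin{proof}
Let $v=e_{i\omega_0}y_0$ be an eigenvector of $A$ for an imaginary eigenvalue, with $\omega_0\ge0$. If $\omega_0=0$, take $y_0$ real and $\FF=\RR$. Otherwise let $\FF=\CC$. Choose a real-linear $\pi:X\to\FF$ with $\pi P=\pi$ and $\pi\RE(zv)=z$. Put $I_n=(2^{-n},2^{1-n})$ and $\mathcal O_n=\{z\in\FF:|z|\in I_n\}$. The objects in the first two steps depend on $n$.
\begin{steps}
\item Take $\nu\in C_c^\infty(I_n)$ that is positive between two simple zeros $r_-<r_+$. Let $\varphi_t$ be the flow on $\FF$ of the vector field $V(z)=(i\omega_0+\kappa\nu(|z|))z$ and define smooth maps
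\[
\Gamma(z)(\theta)=\RE(\varphi_\theta(z)y_0),\qquad g(z)=\RE(V(z)y_0-zBy_0)-L\Gamma(z).
\]
Then $\Gamma(\varphi_t(z))$ is a solution with forcing $\ell g(\varphi_t(z))$. If $\kappa=0$ or $|z|\notin\supp\nu$, then $\Gamma(z)=\RE(zv)$ and $g(z)=0$. So for small $\kappa>0$ the map $\pi\Gamma$ is a diffeomorphism of $\FF$ that is the identity outside a compact subset of $\mathcal O_n$. Let $\Theta$ be its inverse. Fix $\kappa>0$ so small that, in addition, $g\circ\Theta\circ\pi$ has $C^n$ norm at most $2^{-n}$.

\item Let $r:\RR\to(r_-,r_+)$ be a solution of $\dot r=\kappa\nu(r)r$. It is a diffeomorphism, and all its derivatives decay exponentially. Take $\chi\in C_c^\infty(I_n)$ equal to $1$ on $[r_-,r_+]$ and define
\[
F_n(u)=g(z)+\varepsilon f_i(r^{-1}(|z|))+\chi(|z|)K_i(u-\Gamma(z)),\qquad z=\Theta(\pi u),
\]
where the middle term is extended by zero. Choose first $i=i(n)$ large and then $\varepsilon>0$ small, so that the last two terms have $C^{\min\{m,n\}}$ norm at most $2^{-n}$ on the ball of radius $n$. The map $F_n$ vanishes unless $\pi u\in\mathcal O_n$. Hence $F=\sum_nF_n$ is of class $C^m$, with $F(0)=0$ and $DF(0)=0$.

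\item Let $\Psi$ and $O$ belong to an invariant $C^k$ graph for $F$. For large $n$ the map
\[
\hat\Gamma(z)=P\Gamma(z)+\Psi(P\Gamma(z))
\]
is defined and $C^k$ near $\{r_-\le|z|\le r_+\}$, and it maps this compact set into $O$. Fix such an $n$. For $s\in\RR$, the curve $z_s(t)=r(t+s)e^{i\omega_0t}$ is an orbit of $\varphi$.

The last two terms of each summand of $F$ lie in $Y_1$. So for every solution $u$ of \eqref{aie}, equation \eqref{center} is a closed ODE for $Pu$, and $P\Gamma(z_s(t))$ is one of its solutions. By local invariance, the solution of \eqref{aie} that starts at $\hat\Gamma(z_s(t_0))$ equals $\hat\Gamma(z_s(t))$ as long as it stays in $O$. This curve lies in a compact subset of $O$, so equality holds for all $t\ge t_0$. As $t_0$ is arbitrary, $\hat\Gamma(z_s(\cdot))$ is an entire solution.

\item Since $\Theta(\pi\hat\Gamma(z))=z$, the $X_1$-valued function $w_s(t)=(\hat\Gamma-\Gamma)(z_s(t))$ is a solution with forcing $\ell(K_iw_s+\varepsilon f_i(\cdot+s))$. By Lemma \ref{lem:bounded} we may differentiate $k$ times with respect to $s$. In $\partial_s^kw_s$ every term is a bounded factor times at least one derivative of $r$. Hence $w=\varepsilon^{-1}\partial_s^kw_s|_{s=0}$ decays exponentially, and it has the required forcing.\qedhere
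\end{steps}
\end{proof}

\begin{proposition}\label{prop:necR}
If every $F$ of class $C^\infty$ has an invariant $C^1$ graph, then \eqref{Delta} holds.
\end{proposition}
\begin{proof}
Suppose not. Then there are $\omega_n\to+\infty$ with $i\omega_n\in\rho(A)$ and unit vectors $x_n\in\DOM(B)$ with $d_n=\Delta(i\omega_n)x_n\to0$.
\begin{steps}
\item We may assume that $d_n$ lies in the complexification of $Y_1$, if we only require $\|x_n\|\to1$. Indeed, let $P_2$ be the projector onto $Y_2$ along $Y_1$. On $Y_2$ we have $\Delta(i\omega)=i\omega+O(1)$, so $P_2\Delta(i\omega_n)|_{Y_2}$ has an inverse of norm $O(1/\omega_n)$. Subtract $(P_2\Delta(i\omega_n)|_{Y_2})^{-1}P_2d_n$ from $x_n$. The new $d_n$ is at most a constant times the old one in norm, and it is nonzero because $\Delta(i\omega_n)$ is injective.

\item Put $v_n=e_{i\omega_n}x_n=H(i\omega_n)\ell d_n$. For $|z|=1$ the function $\RE(ze^{i\omega_nt}v_n)$ is a solution with forcing $\ell\RE(ze^{i\omega_nt}d_n)$. Apply \eqref{inhom} with $s=0$ and maximize over $0\le t\le1$. Once $\omega_n\ge2\pi$, this gives
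\[
\|v_n\|\le C\|\RE(zv_n)\|+C\|d_n\|.
\]
So for large $n$ the real-linear maps $\RE(zv_n)\mapsto z$ are well defined and uniformly bounded. By the Hahn--Banach theorem they have uniformly bounded extensions $\pi_n:X\to\CC$. Then $K_nu=\RE(\pi_n(u)d_n)$ defines $K_n\in\BND(X,Y_1)$ with $\|K_n\|\to0$, and its complexification satisfies $K_nv_n=d_n$.

\item The operator $I-K_nH(i\omega_n)\ell$ maps $\mathcal E_n=\operatorname{span}\{d_n,\bar d_n\}$ into itself and annihilates $d_n$. So some $g_n\in\mathcal E_n$ is not in the image of $\mathcal E_n$. Since $\omega_n\ne0$, there is a real $f_n\in C_c^\infty(\RR,Y_1)$ with $\widehat{f_n'}(\omega_n)=g_n$. Proposition \ref{prop:clock} gives an index $n$ and a decaying solution $w$ with forcing $\ell(K_nw+f_n')$. By Lemma \ref{lem:bounded} and \eqref{resid},
\[
\hat w(\omega_n)=H(i\omega_n)\ell d,\qquad\text{where }d=K_n\hat w(\omega_n)+g_n\in\mathcal E_n.
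\]
Hence $(I-K_nH(i\omega_n)\ell)d=g_n$, a contradiction.\qedhere
\end{steps}
\end{proof}

Call $g\in C_c(\RR,Y)$ \textbf{good} if \eqref{hyp} with $f=\ell g$ has an exponentially decaying entire solution. The good functions form a vector space. Under (R) it contains $C_c^2(\RR,Y)$, by Proposition \ref{prop:green}. We will use the following observation about moments. If $Y'\subseteq Y$ is a closed subspace and $g\in C_c^i(\RR,Y')$, then subtracting a test function with the same moments of order less than $k$ gives
\begin{equation}\label{moments}
g=f^{(k)}+g_0,\qquad f\in C_c^{i+k}(\RR,Y'),\quad g_0\in C_c^\infty(\RR,Y').
\end{equation}
The cut-off argument in the next proof is a standard one in Perron-type characterizations of hyperbolicity, cf.\ \cite{LM}.

\begin{lemma}\label{lem:good}
Assume \textup{(R)}. If every $g\in C_c(\RR,Y_1)$ is good, then \textup{(T)} holds.
\end{lemma}
\begin{proof}
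\begin{steps}
\item Let $g\in C_c^i(\RR,Y)$. Its $Y_1$-component is good. Up to a test function, its $Y_2$-component is $x'$ for some $x\in C_c^{i+1}(\RR,Y_2)$. The function $x'(t)-Bx(t)-Lx_t$ is good, since $Qx_t$ is a solution with compact support. So, modulo good functions, $g$ equals $Bx(t)+Lx_t$, which is in $C_c^{i+1}(\RR,Y)$. Two such reductions show that every $g\in C_c(\RR,Y)$ is good.

\item Let $\phi\in X_1$ and let $x$ solve the linear DDE with $x_0=\phi$. Take a smooth $\chi$ that is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$, and put $\tau=1+h$. Then $(\chi x)_t$ is an entire solution with forcing $\ell g$, where
\[
g(t)=\chi'(t)x(t)+\chi(t)Lx_t-L(\chi x)_t
\]
is continuous and supported in $[0,\tau]$. Let $w$ be a decaying solution of \eqref{hyp} for $g$ and put $y(t)=Q(\chi x)_t-w(t)$. Then $y$ is an entire solution of the homogeneous equation that decays exponentially as $t\to-\infty$, and
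\begin{equation}\label{split}
T(\tau)\phi=y(\tau)+w(\tau),\qquad w(t)=T(t-\tau)w(\tau)\quad\text{for }t\ge\tau.
\end{equation}

\item For $|z|=1$ put
\[
\phi_1=\sum_{n\ge1}z^{-n}w(n\tau)-\sum_{n\ge0}z^ny(-n\tau).
\]
By \eqref{split}, $(z-T(\tau))(\phi+\phi_1)=z\phi$. So $z-T_1(\tau)$ is surjective. It is injective by Lemma \ref{lem:unique}, because an eigenvector would generate a bounded entire solution. Hence (T) holds.\qedhere
\end{steps}
\end{proof}

\begin{proposition}\label{prop:hilbert}
If $Y$ is a Hilbert space, then \textup{(R)} implies \textup{(T)}.
\end{proposition}
\begin{proof}
Let $g\in C_c^\infty(\RR,Y)$ be supported in $[-a,a]$. Then $w=\K\ell g$ is given by \eqref{green} with $\ell g$ in place of $g$. Put $x(t)=w(t)(0)$. The operators $y\mapsto(H_1(\lambda)\ell y)(0)$ and $LH_1(\lambda)\ell$ on $Y$ are bounded uniformly on the lines $\RE\lambda=\pm\mu$. By Plancherel's theorem,
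\[
\int e^{2\mu|t|}\bigl(\|x(t)\|^2+\|Lw(t)\|^2\bigr)\,dt\le C_a\|g\|_\infty^2.
\]
If $[t-1,t]$ does not meet $(-a,a)$, then $x(t)=S(t-s)x(s)+\int_s^tS(t-\tau)Lw(\tau)\,d\tau$ for $s\in[t-1,t]$. Averaging over $s$ gives $\|x(t)\|\le C_ae^{-\mu|t|}\|g\|_\infty$. For $t\le-a$ and for $t\ge a+h+1$ we have $w(t)=x_t$, so the same bound holds for $w(t)$. On the remaining compact interval it follows from \eqref{inhom} with $s=-a$. By uniform approximation, every $g\in C_c(\RR,Y)$ is good, and Lemma \ref{lem:good} applies.
\end{proof}

\subsection{A characterization of the center manifold property}
\begin{theorem}\label{thm:main}
Let $B$ generate an arbitrary $\mathcal C_0$-semigroup on a real Banach space $Y$, let $h\ge0$ and $L\in\BND(X,Y)$, and assume \textup{(S)}. Fix $k\ge1$ and $0<\alpha<1$. The following statements about \eqref{dde} are equivalent.
\begin{enumerate}[label=\textup{(a\arabic*)}]
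\item $\limsup_{|\omega|\to\infty}\|\Delta(i\omega)^{-1}\|<\infty$.
\item Every $F$ of class $C^{k+1,\alpha}$ has an invariant $C^k$ graph that contains all entire solutions with sufficiently small $C_b^{1,\alpha}$ norm.
\item Every $F$ of class $C^\infty$ has an invariant $C^1$ graph.
\end{enumerate}
The following statements are equivalent as well.
\begin{enumerate}[label=\textup{(b\arabic*)}]
\item $T$ has an exponential trichotomy with center subspace $X_0$, that is, \textup{(T)} holds.
\item Every $F$ of class $C^k$ has an invariant $C^k$ graph that contains all entire solutions with sufficiently small supremum norm.
\item Every $F$ of class $C^k$ has an invariant $C^k$ graph.
\end{enumerate}
If $Y$ is a Hilbert space, then all six statements are equivalent.
\end{theorem}
\begin{proof}
Theorem \ref{thm:R} shows that (a1) implies (a2), which implies (a3). By Proposition \ref{prop:necR}, (a3) implies (a1).

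Theorem \ref{thm:T} shows that (b1) implies (b2), which implies (b3). Assume (b3). Then (a3) holds, and so does (R). By Proposition \ref{prop:clock} with $m=k$, $K_i=0$ and $f_i=f$, the function $f^{(k)}$ is good for every $f\in C_c^k(\RR,Y_1)$. By \eqref{moments} every $g\in C_c(\RR,Y_1)$ is good, and Lemma \ref{lem:good} gives (b1).

The last statement follows from Proposition \ref{prop:hilbert}, since (T) implies (R).
\end{proof}

\begin{corollary}
Let $T$ be any $\mathcal C_0$-semigroup that satisfies \textup{(S)}. Both sets of equivalences hold for \eqref{aie}, with \textup{(R)} in place of \textup{(a1)} and all nonlinearities $G:X\to X^{\odot\times}$ in place of $F$.
\end{corollary}
\begin{proof}
Sufficiency is contained in Theorems \ref{thm:R} and \ref{thm:T}. For necessity, apply Theorem \ref{thm:main} with $h=0$, $Y=X$, $B=A$ and $L=0$.
\end{proof}

\begin{remark}
The assumptions of \cite[Theorem 41]{J2} imply (b1), so that theorem is a special case. Condition (a1) is easy to check in many other cases. Suppose, for instance, that $L$ is compact and that $R(i\omega,B)$ exists and is bounded for large $|\omega|$. Then $R(i\omega,B)\to0$ strongly, so $R(i\omega,B)L\to0$ in norm, and (a1) follows. Nothing is required of $S$ itself.
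\end{remark}

\section{Two examples}\label{sec:examples}
In both examples $h=0$, $L=0$, $Y=\RR\times V$ and $B=0\oplus D$. Here $D$ generates a semigroup on $V$, and its resolvent is bounded on $i\RR$. So (S) and (R) hold, with $X_0=\RR$ and $X_1=Y_1=V$. Both constructions use translations on an intersection of function spaces, as in \cite{GVW}.

\begin{example}[Theorem \ref{thm:R} fails for $\alpha=0$]\label{ex:loss}
We construct $D$ such that, for every $k$, some $F$ of class $C^{k+1}$ has no invariant $C^k$ graph. In particular, (T) fails for this $D$.

Let $V^0=L^1(\RR,e^xdx)\times L^1(\RR,e^{-x}dx)$ and $U(t)v=v(\cdot+t)$. This group multiplies the norms of the two components by $e^{-t}$ and $e^t$, respectively. So its generator $D^0$ satisfies $\|R(i\omega,D^0)\|\le1$. Let $\mathbb W$ be the Wiener algebra of functions with integrable Fourier transform. Let $V$ consist of those $v=(v_1,v_2)\in V^0$ for which
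\[
t\mapsto\psi\cdot(v_1-v_2)(\cdot+t)\quad\text{belongs to}\quad L^1(\RR,e^{-2|t|}dt;\mathbb W),
\]
and norm $V$ by the sum of the two norms. Then $V$ is complete and $U$ is a $\mathcal C_0$-group on $V$. Its generator $D$ is the part of $D^0$ in $V$.

For $v\in V$ and $y=R(i\omega,D^0)v$ we have $y=e^{-i\omega t}U(t)y+\int_0^te^{-i\omega s}U(s)v\,ds$. Integrate against $\psi(t)\,dt$, noting that $\int\psi=1$. The second term is then bounded in $V$ by $C\|v\|_V$. The first term is the convolution of $y$ with a function supported in $[-1,1]$ whose norm in $\mathbb W$ does not depend on $\omega$. Since
\[
\|(y_1-y_2)(\cdot+t)\|_{L^1(-2,2)}\le Ce^{|t|}\|y\|_{V^0},
\]
this term is also bounded in $V$ by $C\|v\|_V$. So the resolvent of $D$ is bounded on $i\RR$.

There is a compactly supported $a\in W^{1,1}(\RR)$ that is not in $\mathbb W$. Otherwise the closed graph theorem and mollification would put the indicator function of $[0,1]$ in $\mathbb W$. The vector $\phi=(a,a)$ lies in $\DOM(D)$, because $(a',a')\in V$.

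Suppose that every $F$ of class $C^{k+1}$ has an invariant $C^k$ graph. By Proposition \ref{prop:clock} and \eqref{moments}, every $g\in C_c^1(\RR,V)$ is good. This applies to $g=\chi'U(\cdot)\phi$ in step 2 of the proof of Lemma \ref{lem:good}, so \eqref{split} holds with $\tau=1$. The decay of $y$ at $-\infty$ and of $w$ at $+\infty$ forces $y_1=0$ and $w_2(1)=0$. Hence $(a,0)=U(-1)w(1)\in V$. But then $a=\int\psi(\cdot-t)\,a\,dt$ converges in $\mathbb W$, a contradiction.
\end{example}

\begin{example}[The $C_b^{1,\alpha}$ norm in Theorem \ref{thm:R} cannot be replaced by the supremum norm]\label{ex:rough}
We construct $D$ and a quadratic $F$ with arbitrarily small periodic solutions that lie on no invariant graph.

For integers $n\ge4$ let $V_n$ be $L^2(0,n)$ with the norm
\[
\|a\|_n=e^{2n}\bigl(\|e^{-x}a\|_{L^2}+\|e^xa\|_{L^1}\bigr).
\]
The left shift semigroup on $V_n$, with extension by zero, has norm at most $e^t$. Its resolvent at $i\omega$ is dominated pointwise by $\int_x^n|a|$, so it has norm at most $2$. Let $V$ be the $c_0$-sum of the spaces $V_n$ and let $D$ generate the sum of these semigroups.

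Put $(M_nb)(x)=e^{4n}\int_{|s|\le e^{-4n}}b(x+s)\,ds$ and
\[
q_n(a,b)(x)=e^n\,1_{(n-1,n)}(x)\,(a\,M_nb)(x-n+2).
\]
Since $\|a\|_{L^2(0,3)}\le Ce^{-2n}\|a\|_n$, the Cauchy--Schwarz inequality gives
\[
\|a\,M_nb\|_{L^1(1,2)}\le Ce^{-4n}\|a\|_n\|b\|_n,\qquad\|a\,M_nb\|_{L^2(1,2)}\le Ce^{-2n}\|a\|_n\|b\|_n.
\]
Hence the bilinear maps $q_n:V_n\times V_n\to V_n$ are uniformly bounded. So $F(\xi,(a_n))=(0,(q_n(a_n,a_n)))$ is a continuous quadratic map.

Let $p_n$ be the indicator function of $\mathbb Z+[0,e^{-4n}]$, so that $p_nM_np_n=p_n$. For
\[
a_n(t,x)=e^{-n}\min\{1,n-x\}\,p_n(x+t)
\]
we find $q_n(a_n,a_n)=e^{-n}1_{(n-1,n)}(x)\,p_n(x+t)=\partial_ta_n-\partial_xa_n$, and $a_n$ vanishes at $x=n$. Integration along characteristics shows that $a_n$, with all other components zero, is a mild solution of period $1$. It is nonzero, its $X_0$-component vanishes, and $\|a_n(t)\|_n\le Ce^{-n}$. Since $\Psi(0)=0$, no invariant graph contains it.
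\end{example}

\section{Conclusion and outlook}
Given a finite-dimensional center subspace, the linear part of \eqref{dde} falls into exactly one of three classes. If there is an exponential trichotomy, center manifolds are as smooth as the nonlinearity. If there is none but $\Delta(i\omega)^{-1}$ stays bounded, smooth center manifolds still exist. Some regularity is then necessarily lost, but never more than $1+\alpha$ derivatives, and Example \ref{ex:loss} shows that losing one derivative does not always suffice. If $\Delta(i\omega)^{-1}$ is unbounded, the center manifold theorem is false even for $C^\infty$ nonlinearities. The middle class is empty when $Y$ is a Hilbert space.

One question is not settled here. Example \ref{ex:rough} exhibits a linear part in the middle class for which a smooth nonlinearity has small, irregular entire solutions outside every invariant graph. We do not know whether this happens for every linear part in that class.

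\begin{thebibliography}{99}
\bibitem{Ba} A. B\'atkai, Hyperbolicity of linear partial differential equations with delay, \emph{Integral Equations Operator Theory} 44 (2002), 383--396.
\bibitem{DGVW} O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel and H.-O. Walther, \emph{Delay Equations}, Springer, 1995.
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{FHW} T. Faria, W. Huang and J. Wu, Smoothness of center manifolds for maps and formal adjoints for semilinear FDEs in general Banach spaces, \emph{SIAM J. Math. Anal.} 34 (2002), 173--203.
\bibitem{FS} G. Faye and A. Scheel, Center manifolds without a phase space, arXiv:1611.07487.
\bibitem{Ge} L. Gearhart, Spectral theory for contraction semigroups on Hilbert space, \emph{Trans. Amer. Math. Soc.} 236 (1978), 385--394.
\bibitem{GVW} G. Greiner, J. Voigt and M. Wolff, On the spectral bound of the generator of semigroups of positive operators, \emph{J. Operator Theory} 5 (1981), 245--256.
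\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.
\bibitem{J1} S. G. Janssens, A class of abstract delay differential equations in the light of suns and stars, arXiv:1901.11526.
\bibitem{J2} S. G. Janssens, A class of abstract delay differential equations in the light of suns and stars. II, arXiv:2003.13341.
\bibitem{LM} Y. Latushkin and S. Montgomery-Smith, Evolutionary semigroups and Lyapunov theorems in Banach spaces, \emph{J. Funct. Anal.} 127 (1995), 173--197.
\bibitem{LS} Y. Latushkin and R. Shvidkoy, Hyperbolicity of semigroups and Fourier multipliers, arXiv:math/0107205.
\bibitem{LDFK} B. Lentjes, S. Dani\"els, M. Follon and Yu. A. Kuznetsov, Center manifolds and normal forms for nonlinearly periodically forced DDEs, arXiv:2601.18918.
\bibitem{LSBK} B. Lentjes, L. Spek, M. M. Bosschaert and Yu. A. Kuznetsov, Periodic center manifolds for DDEs in the light of suns and stars, arXiv:2207.02480.
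\bibitem{MR} P. Magal and S. Ruan, Center manifolds for semilinear equations with non-dense domain and applications to Hopf bifurcation in age structured models, \emph{Mem. Amer. Math. Soc.} 202 (2009), no. 951.
\bibitem{Ma} R. Ma\~n\'e, Persistent manifolds are normally hyperbolic, \emph{Trans. Amer. Math. Soc.} 246 (1978), 261--283.
\bibitem{vN} J. van Neerven, \emph{The Adjoint of a Semigroup of Linear Operators}, Lecture Notes in Math. 1529, Springer, 1992.
\bibitem{PZ} A. Pogan and K. Zumbrun, Center manifolds for a class of degenerate evolution equations and existence of small-amplitude kinetic shocks, arXiv:1612.05676.
\bibitem{Pr} J. Pr\"uss, On the spectrum of $C_0$-semigroups, \emph{Trans. Amer. Math. Soc.} 284 (1984), 847--857.
\bibitem{VI} A. Vanderbauwhede and G. Iooss, Center manifold theory in infinite dimensions, \emph{Dynamics Reported} (N.S.) 1, Springer, 1992, 125--163.
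\bibitem{WW} L. Weis and V. Wrobel, Asymptotic behavior of $C_0$-semigroups in Banach spaces, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3663--3671.
\end{thebibliography}

\end{document}
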